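\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,palatino,fullpage}
\usepackage{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal B}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{\bf Polar Codes: A single potential function\\ for the polynomial gap to capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Guruswami and Xia: on every binary-input symmetric memoryless channel, polar codes of length $N=\poly(1/\eps)$ come within $\eps$ of capacity, with error probability $2^{-N^{0.49}}$, deterministic polynomial time construction, and near-linear time decoding.

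\smallskip
Earlier proofs establish a rough form of polarization and then amplify it. We replace both stages by a one-step inequality for a single potential function, which bounds the capacity lost to frozen bits directly. To construct the code, we let the decoder compute with $O(\log N)$-bit numbers and tabulate their distributions. No approximating channels are needed.
\end{abstract}

\section{Introduction}

Guruswami and Xia~\cite{GX} proved that the block length, construction time and decoding time of Ar\i kan's polar codes~\cite{Ari} can all be made polynomial in the inverse of the gap to capacity, while the error probability is exponentially small in a power of the block length. This paper gives a simpler proof of their whole theorem, including the deterministic construction and the bit complexity of decoding.

The polarization argument is Section~\ref{sec:speed}, which takes about a page. We assume no result about polar codes. Apart from elementary calculus, the tools are the chain rule for mutual information and the inequalities of Jensen, Cauchy--Schwarz and Markov.

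\subsection{Context}

Polar coding turns $N=2^n$ uses of a channel $W$ into $N$ subchannels whose capacities have average $I(W)$. Message bits are placed on the reliable subchannels, and the other inputs are frozen to $0$. Reliability is measured by the Bhattacharyya parameter $Z\in[0,1]$, which bounds the probability of misreading a bit.

Ar\i kan and Telatar~\cite{AT} showed that for $0<\beta<1/2$, the fraction of subchannels with $Z\le 2^{-N^\beta}$ tends to $I(W)$. Two more things are needed to obtain complexity bounds in terms of the gap to capacity. The fraction must be within $N^{-\Omega(1)}$ of its limit. Also, the reliable subchannels must be identified in polynomial time, although their output alphabets have size exponential in $N$.

\subsection{Our result: a one-stage proof of polynomial convergence}

We prove the main theorem of~\cite{GX} in the following form. As in that paper, output alphabets are finite.

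\begin{theorem}\label{thm:main}
There are absolute constants $\mu$ and $a_0$ with the following property; one may take $\mu=3466$. Suppose $W$ is a binary-input symmetric memoryless channel, $\eps>0$, and $N\ge a_0(1/\eps)^\mu$ is a power of two. Then a binary linear code of length $N$ and rate at least $I(W)-\eps$ can be constructed deterministically in $\poly(N)$ time. The code has a deterministic decoder that runs in $N\cdot\poly(\log N)$ time and, whichever codeword is sent over $W$, fails with probability at most $2^{-N^{0.49}}$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Running times count bit operations, with constants that may depend on $W$. The decoder performs $O(N\log N)$ arithmetic operations on $O(\log N)$-bit numbers. Both algorithms need only the leading $\log_2 N+3$ binary digits of each transition probability.
\item The same proof gives error probability $2^{-N^\beta}$ for every rational $\beta\in[0.47,1/2)$ and every $\mu>1/(1-h(\beta))$, where $h$ is the binary entropy function. The constant $a_0$ then depends on $\beta$ and $\mu$.
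\end{enumerate}

\subsection{Techniques}

A random subchannel is reached from $W$ in $n$ steps. Each step either squares $Z$ or at most doubles it, with equal probability. The proof in~\cite{GX} divides these steps into two stages. In the first, an entropy inequality shows that nearly an $I(W)$ fraction of the channels reach $Z\le N^{-\Omega(1)}$. In the second, the remaining steps are cut into blocks, a Chernoff bound supplies enough squarings in each block, and the estimates are chained together. The construction has two matching stages, the first of which approximates channels by merging output symbols.

We instead follow one quantity through all $n$ steps:
\[
 \Phi=\sqrt{1-Z^2}\,\left(\frac{1}{(\log_2(2/Z))^{s}}+C\sqrt Z\right),
\]
where $s$ is a small constant and $C$ a large one. The logarithmic term is the main point. When $Z$ is small, squaring $Z$ essentially doubles $\log_2(2/Z)$, and doubling $Z$ hardly changes it. So this term shrinks on average by a factor close to $(1+2^{-s})/2$. Yet it vanishes so slowly that it is still about $N^{-\beta s}$ when $Z=2^{-N^\beta}$. For $\beta<1/2$ and small $s$ we have $(1+2^{-s})/2<2^{-\beta s}$, and this margin is the source of the polynomial gap.

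The term $C\sqrt Z$ makes $\Phi$ contract when $Z$ is not small. The factor $\sqrt{1-Z^2}$ is an upper bound on capacity, so a bound on the mean of $\Phi$ is at once a bound on the total capacity of the unreliable subchannels.

For the construction, observe that successive cancellation only adds and multiplies nonnegative numbers. Keeping $n+3$ significant bits therefore changes each likelihood by a factor of at most two. The rounded likelihoods take polynomially many values, so their distributions can be tabulated. The tables give the error probability of each of the decoder's decisions to within a factor of two, however small it is, and we freeze the positions where it exceeds a threshold.

\subsection{Related work}

Contracting test functions of $Z$ go back to the analysis of the erasure channel in the preprint version of~\cite{AT}. They were developed for general channels by Hassani, Alishahi and Urbanke~\cite{HAU}, who obtained a polynomial gap independently of~\cite{GX}, and by Goldin and Burshtein~\cite{GB}.

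The closest argument to ours is that of Mondelli, Hassani and Urbanke~\cite{MHU}. Their Lemma~6 uses a test function that contracts everywhere to control the function $(Z(1-Z))^\alpha$, which contracts well near the endpoints. Our sum of two terms is the same device, also familiar from drift conditions for Markov chains. A power of $Z$ yields only inverse polynomial error probability, however, and they use a second stage to reach $2^{-N^\beta}$~\cite[Theorem~7]{MHU}. Our contribution is to remove that stage by using a negative power of the logarithm. We have not found this step in the literature.

Two other lines of work simplify the analysis of polarization. Tal~\cite{Tal} gave a short proof of the Ar\i kan--Telatar theorem, based on the observation, used here too, that a constant factor is negligible on the logarithmic scale once $Z$ is small. His proof starts from almost sure convergence and gives no bound on the block length. The local polarization method of B\l asiok, Guruswami, Nakkiran, Rudra and Sudan~\cite{BGNRS}, extended to exponentially small error in~\cite{BGS}, covers all polarizing kernels over prime fields. It is far more general than our argument, but its passage from local to global behavior again has two stages. The curve $1/\mu=1-h(\beta)$ already appears in the trade-offs of Wang and Duursma~\cite{WD} (see also \cite[Figure~1]{WD2}), and we do not claim the exponent as new.

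The construction in~\cite{GX} builds on the channel degradation method of Tal and Vardy~\cite{TV}, analyzed in~\cite{PHTT}. Ours is a form of density evolution. Mori and Tanaka~\cite{MT} proposed density evolution for polar codes, and noted that its quantized version describes a decoder with the same quantization. Quantized decoders were studied by Hassani and Urbanke~\cite{HU}, and Chisnevski, Tal and Shamai~\cite{CTS} compute the exact error probabilities of the min-sum decoder in polynomial time. What we add is a choice of rounding for which both the loss in reliability and the size of the tables are immediate to bound.

\section{Preliminaries}\label{sec:prelim}

Write $\B=\{0,1\}$ and $\lg=\log_2$. A \emph{channel} $V$ has input alphabet $\B$, a finite output alphabet, and transition probabilities $V(y|x)$. Let $X$ be a uniform input and $Y$ the resulting output, and define
\[
 I(V)=I(X;Y),\qquad Z(V)=\sum_y\sqrt{V(y|0)V(y|1)}.
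\]
The channel is \emph{symmetric} if $V(y|1)=V(\pi(y)|0)$ for some involution $\pi$ of the outputs. In that case $I(V)$ is its capacity.

Let $D=|\Pr[X=0\mid Y]-\Pr[X=1\mid Y]|$ be the posterior bias, and put $\zeta=\sqrt{1-D^2}$. An output $y$ has probability $\frac12(V(y|0)+V(y|1))$, and $\zeta$ is the ratio of $\sqrt{V(y|0)V(y|1)}$ to this probability. Hence $Z(V)=\E\zeta\in[0,1]$. Since $h(t)\ge2t$ on $[0,1/2]$ and $\sqrt{1-t^2}$ is concave, we obtain Ar\i kan's inequality
\begin{equation}\label{eq:IZ}
 I(V)=\E\Bigl[1-h\Bigl(\frac{1-D}2\Bigr)\Bigr]\le\E D=\E\sqrt{1-\zeta^2}\le\sqrt{1-Z(V)^2}.
\end{equation}

A \emph{pair} is a function $p:\B\to[0,1]$. For $a\in\B$ let $p^{[a]}(c)=p(a\oplus c)$. Each output $y$ has a pair of likelihoods $V_y(c)=V(y|c)$. We call $P=V_Y^{[X]}$ the \emph{oriented pair} of $V$. Thus $P(0)>0$ is the likelihood of the bit that was sent, and $P(1)$ is that of the other bit. Summing over the values of $X$ and $Y$ gives
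\begin{equation}\label{eq:ZP}
 Z(V)=\E\sqrt{P(1)/P(0)}.
\end{equation}
If $V$ is symmetric, then $P$ has the same distribution given $X=0$ as given $X=1$. Indeed, $\pi$ carries one output distribution to the other, and $V_{\pi(y)}^{[1]}=V_y$.

\section{Polar codes}

Except for the rounding, this section presents standard material, mostly from~\cite{Ari}.

\subsection{Construction preliminaries}

Define two operations on pairs:
\[
 (p*_-q)(c)=\frac12\sum_{d\in\B}p(c\oplus d)\,q(d),\qquad
 (p*_+q)(c)=\frac12\,p(c)\,q(c).
\]
By substitution, for all $a,b\in\B$,
\begin{equation}\label{eq:shift}
 (p*_-q)^{[a]}=p^{[a\oplus b]}*_-q^{[b]},\qquad
 (p^{[a]}*_+q)^{[b]}=p^{[a\oplus b]}*_+q^{[b]}.
\end{equation}

Take independent uniform bits $U,U'$, and send $X=U\oplus U'$ and $X'=U'$ through independent copies of $V$, with outputs $Y,Y'$. Let $V^-$ be the channel from $U$ to $(Y,Y')$, and let $V^+$ be the channel from $U'$ to $(Y,Y',U)$. The bits $X,X'$ are independent and uniform, so the chain rule gives
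\begin{equation}\label{eq:chain}
 I(V^-)+I(V^+)=I(U,U';Y,Y')=2I(V).
\end{equation}
The likelihoods of the new channels are $V^-_{y,y'}=V_y*_-V_{y'}$ and $V^+_{y,y',a}=V_y^{[a]}*_+V_{y'}$. Taking $(a,b)=(U,U')$ in \eqref{eq:shift} gives the following.

\begin{fact}\label{fact:pair}
The oriented pair of $V^\pm$ is $P*_\pm P'$, where $P,P'$ are independent copies of the oriented pair of $V$.
\end{fact}

Fix a symmetric channel $W$ and $N=2^n$. For strings $\tau$ over $\{-,+\}$ define $W^\emptyset=W$ and $W^{\tau\pm}=(W^\tau)^\pm$. The letter $\sigma$ always denotes a string of length $n$. Given $N$ bits $u=(u_\sigma)$, define words $x^\tau$ of length $2^{n-|\tau|}$ by
\[
 x^\sigma=u_\sigma,\qquad x^\tau=(x^{\tau-}\oplus x^{\tau+},\ x^{\tau+})\quad\text{for }|\tau|<n.
\]
Then $x^\emptyset=K^{\otimes n}u$ with $K=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The \emph{polar code} with frozen set $F\subseteq\{-,+\}^n$ consists of the words $x^\emptyset$ for which $u_\sigma=0$ for all $\sigma\in F$. It is linear of rate $1-|F|/N$, and the columns of $K^{\otimes n}$ outside $F$ form a basis.

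\subsection{Successive cancellation decoder}\label{sec:decoder}

For $t>0$, let $\rd t$ be $t$ rounded down to $n+3$ significant binary digits, and let $\rd0=0$. Then
\begin{equation}\label{eq:round}
 \Bigl(1-\frac1{4N}\Bigr)t\le\rd t\le t.
\end{equation}
Pairs are rounded entrywise, so rounding commutes with $p\mapsto p^{[a]}$. The following procedure estimates $x^\tau$ from $M=2^{n-|\tau|}$ pairs.

\begin{quote}
{\bf Procedure} $\SC(\tau;p_1,\dots,p_M)$.
\begin{enumerate}
\item If $M=1$, return $1$ when $\tau\notin F$ and $p_1(1)>p_1(0)$, and return $0$ otherwise.
\item Put $m=M/2$ and compute $v=\SC\bigl(\tau-;\ (\rd{p_j*_-p_{j+m}})_{j=1}^m\bigr)$.
\item Compute $w=\SC\bigl(\tau+;\ (\rd{p_j^{[v_j]}*_+p_{j+m}})_{j=1}^m\bigr)$.
\item Return $(v\oplus w,\ w)$.
\end{enumerate}
\end{quote}
On receiving $y_1,\dots,y_N$, the decoder runs $\SC(\emptyset;\rd{W_{y_1}},\dots,\rd{W_{y_N}})$. The bits returned in Step~1 are its estimates of the $u_\sigma$.

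\paragraph{Size of the numbers.}
Let $\omega$ be the least positive transition probability of $W$. The nonzero entries of the initial pairs are at least $\omega/2$. If the nonzero entries at one depth are at least $t$, those at the next depth are at least $t^2/4$. So the nonzero entries at depth $k\le n$ lie in $[4(\omega/8)^{2^k},1]$. In floating point form they have $O(N)$ possible exponents and $4N$ possible mantissas. Consequently \emph{only $O(N^4)$ different pairs can occur}, each described by $O(\log N)$ bits.

Each rounded operation takes $\poly(\log N)$ time. (When one of the two products in $*_-$ exceeds the other by a factor of more than $2^{2n+6}$, the smaller does not affect the rounded sum.) There are $N$ operations on pairs at each depth, so decoding takes $N\cdot\poly(\log N)$ time.

\paragraph{Error probability.}
Let $P$ be the oriented pair of $W$. Define random pairs
\begin{equation}\label{eq:Q}
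 Q_\emptyset=\rd P,\qquad Q_{\tau\pm}=\rd{Q_\tau*_\pm Q'_\tau},
\end{equation}
where $Q'_\tau$ is an independent copy of $Q_\tau$, and put $e_\sigma=\Pr[Q_\sigma(0)\le Q_\sigma(1)]$.

\begin{lemma}\label{lem:error}
For every transmitted codeword, the decoder fails with probability at most $\sum_{\sigma\notin F}e_\sigma$. Moreover, $e_\sigma\le2Z(W^\sigma)$ for all $\sigma$.
\end{lemma}

\begin{proof}
Fix $u$. Consider a corrected run of the decoder, in which Step~1 always returns the true bit, so that each call $\tau$ returns $x^\tau$. We claim that in this run the arguments of call $\tau$, oriented as $p_j^{[x^\tau_j]}$, are independent copies of $Q_\tau$. For $\tau=\emptyset$ this holds because $W$ is symmetric and memoryless. It passes from $\tau$ to $\tau\pm$ by \eqref{eq:shift} with $a=x_j^{\tau-}$ and $b=x_j^{\tau+}$, since $a\oplus b=x^\tau_j$ and $b=x^\tau_{j+m}$, and the sets $\{j,j+m\}$ are disjoint.

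If the actual run fails, let $\sigma$ be the position of its first wrong bit. Then $\sigma\notin F$, and call $\sigma$ has the same argument $p$ in both runs. A wrong decision implies $p(u_\sigma)\le p(u_\sigma\oplus1)$. In the corrected run this event has probability $e_\sigma$, so a union bound gives the first assertion.

For the second, carry out \eqref{eq:Q} on the same samples without rounding. By Fact~\ref{fact:pair}, the resulting pair $P_\tau$ is distributed as the oriented pair of $W^\tau$. Both operations are bilinear with nonnegative coefficients, so \eqref{eq:round} and induction on $k=|\tau|$ give, entrywise,
\[
 \Bigl(1-\frac1{4N}\Bigr)^{2^{k+1}-1}P_\tau\le Q_\tau\le P_\tau .
\]
For $k=n$ the factor is at least $1/2$. Thus $Q_\sigma(0)\le Q_\sigma(1)$ implies $P_\sigma(1)/P_\sigma(0)\ge1/2$. By \eqref{eq:ZP} and Markov's inequality, $e_\sigma\le\sqrt2\,Z(W^\sigma)$.
\end{proof}

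\subsection{Evolution of the Bhattacharyya parameter}

We use the following standard bounds; see \cite[Proposition~5]{Ari} and \cite[Exercise~4.62]{RU}. Their short proof is in Appendix~\ref{app:Z}.

\begin{proposition}\label{prop:Z}
For every channel $V$, with $z=Z(V)$,
\[
 Z(V^+)=z^2,\qquad Z(V^-)\le2z-z^2,\qquad\sqrt{1-Z(V^-)^2}\le1-z^2.
\]
\end{proposition}

\section{Speed of polarization}\label{sec:speed}

The aim of this section is the following bound, which holds for all thresholds $\delta$ at once. Probabilities and expectations over $\sigma$ are uniform on $\{-,+\}^n$.

\begin{proposition}\label{prop:polar}
Let $s>0$ and $\lambda>\max\{(1+2^{-s})/2,\ 0.93\}$. There is a constant $\kappa=\kappa(s,\lambda)$ such that for every channel $W$, every $n\ge0$ and every $\delta\in(0,1]$,
\[
 \Pr_\sigma\bigl[Z(W^\sigma)\le\delta\bigr]\ge I(W)-\kappa\,\lambda^n\bigl(\lg(2/\delta)\bigr)^s.
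\]
\end{proposition}

Let $f(z)=(\lg(2/z))^{-s}$, with $f(0)=0$, and let $g(z)=\sqrt z$. Both functions increase from $0$ to $1$ on $[0,1]$. For a constant $C>0$, put
\[
 \psi=f+Cg,\qquad\Phi(V)=\sqrt{1-Z(V)^2}\ \psi(Z(V)).
\]

\begin{lemma}\label{lem:potential}
There is a $C=C(s,\lambda)$ such that every channel $V$ satisfies
\[
 \tfrac12\bigl(\Phi(V^+)+\Phi(V^-)\bigr)\le\lambda\,\Phi(V).
\]
\end{lemma}

\begin{proof}
Let $z=Z(V)$. By Proposition~\ref{prop:Z} and the monotonicity of $\psi$, the left side is at most $\sqrt{1-z^2}\,(T\psi)(z)$, where $T$ is the linear operator
\[
 (T\psi)(z)=\tfrac12\Bigl(\sqrt{1+z^2}\ \psi(z^2)+\sqrt{1-z^2}\ \psi(2z-z^2)\Bigr).
\]
So it suffices to choose $C$ with $T\psi\le\lambda\psi$ on $[0,1]$.

First consider $g$. For $z>0$, put $t=z-z^2\in[0,1/4]$. By Cauchy--Schwarz,
\[
 \frac{2\,(Tg)(z)}{g(z)}=\sqrt z\,\sqrt{1+z^2}+\sqrt{1-z^2}\,\sqrt{2-z}
 \le\sqrt{(1+t)(3-t)}\le\frac{\sqrt{55}}4<1.86 .
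\]
Thus $Tg\le0.93\,g$ on $[0,1]$.

Next consider $f$. As $z\to0$ we have $f(z^2)/f(z)\to2^{-s}$ and $f(2z-z^2)/f(z)\to1$, so $(Tf)(z)/f(z)\to(1+2^{-s})/2<\lambda$. Hence $Tf\le\lambda f$ on some interval $[0,z_0]$ with $0<z_0<1$. On all of $[0,1]$ we have $(Tf)(z)\le\frac12(\sqrt{1+z^2}+\sqrt{1-z^2})\le1$.

Choose $C$ so that $(\lambda-0.93)\,C\,g(z_0)=1$. On $[0,z_0]$ we have $T\psi\le\lambda f+0.93\,Cg\le\lambda\psi$. On $[z_0,1]$ we have $T\psi\le1+0.93\,Cg\le\lambda Cg\le\lambda\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:polar}]
If $Z(V)>\delta$, then $\psi(Z(V))\ge f(\delta)$, so \eqref{eq:IZ} gives $I(V)\le\Phi(V)/f(\delta)$. If $Z(V)\le\delta$, we use $I(V)\le1$. Averaging over the subchannels, and applying \eqref{eq:chain} and Lemma~\ref{lem:potential} $n$ times each, we get
\[
 I(W)=\E_\sigma I(W^\sigma)
 \le\Pr_\sigma[Z(W^\sigma)\le\delta]+\frac{\E_\sigma\Phi(W^\sigma)}{f(\delta)}
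 \le\Pr_\sigma[Z(W^\sigma)\le\delta]+\frac{\lambda^n\,\Phi(W)}{f(\delta)} .
\]
Since $\Phi(W)\le1+C$, we may take $\kappa=1+C$.
\end{proof}

\section{Efficient construction of polar codes}

It remains to find the frozen set. We do this by estimating the numbers $e_\sigma$ of Lemma~\ref{lem:error}.

\begin{proposition}\label{prop:tables}
One can compute, deterministically and in $\poly(N)$ time, numbers $\hat e_\sigma$ such that $e_\sigma/2\le\hat e_\sigma\le e_\sigma$ for all $\sigma$.
\end{proposition}

\begin{proof}
For each $\tau$ with $|\tau|\le n$, compute a table $\nu_\tau$, indexed by rounded pairs, from
\[
 \nu_\emptyset(r)=\sum_{y:\ \rd{W_y}=r}\rd{W(y|0)},\qquad
 \nu_{\tau\pm}(r)=\sum_{p,q:\ \rd{p*_\pm q}=r}\nu_\tau(p)\,\nu_\tau(q).
\]
Set $\hat e_\sigma=\sum_{r:\,r(0)\le r(1)}\nu_\sigma(r)$. By \eqref{eq:Q} and the symmetry of $W$, the probabilities $\Pr[Q_\tau=r]$ obey the same recursion with the initial weights $W(y|0)$ in place of $\rd{W(y|0)}$. So \eqref{eq:round} and induction on $k=|\tau|$ give
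\[
 \Bigl(1-\frac1{4N}\Bigr)^{2^k}\Pr[Q_\tau=r]\le\nu_\tau(r)\le\Pr[Q_\tau=r],
\]
which implies the stated accuracy.

There are fewer than $2N$ tables, each with $O(N^4)$ entries by Section~\ref{sec:decoder}, so $O(N^9)$ arithmetic operations suffice. The initial weights are multiples of $2^{-L}$ for some $L=O(\log N)$. Every entry is therefore a multiple of $2^{-LN}$ in $[0,1]$, and the arithmetic can be done exactly with $O(N\log N)$ bits.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=0.49$ and $\mu=3466$. Since $h''\le-4/\ln2$, we have $1-h(\beta)\ge2(0.01)^2/\ln2>1/\mu$. Define
\[
 \delta=\frac{2^{-\lceil N^\beta\rceil}}{4N},\qquad F=\{\sigma:\hat e_\sigma>2\delta\}.
\]
By Proposition~\ref{prop:tables}, the set $F$, and hence a generator matrix, can be computed in $\poly(N)$ time. The decoding time was bounded in Section~\ref{sec:decoder}. Each $\sigma\notin F$ has $e_\sigma\le4\delta$, so by Lemma~\ref{lem:error} the decoder fails with probability at most $4N\delta\le2^{-N^\beta}$.

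For the rate, note that $\hat e_\sigma\le e_\sigma\le2Z(W^\sigma)$, so no $\sigma$ with $Z(W^\sigma)\le\delta$ is frozen. Take
\[
 s=\lg\frac{1-\beta}{\beta},\qquad\lambda=2^{-\beta s-1/\mu}.
\]
These values are admissible in Proposition~\ref{prop:polar}, because
\[
 0.93<\frac1{2(1-\beta)}=\frac{1+2^{-s}}2=2^{-\beta s-(1-h(\beta))}<\lambda .
\]
We have $\lambda^n=N^{-\beta s-1/\mu}$ and $\lg(2/\delta)=\lceil N^\beta\rceil+n+3=O(N^\beta)$. The proposition thus shows that the rate is at least $I(W)-\kappa'N^{-1/\mu}$ for an absolute constant $\kappa'$. With $a_0=(\kappa')^\mu$, this is at least $I(W)-\eps$ whenever $N\ge a_0(1/\eps)^\mu$.
\end{proof}

\section{Future work}

We chose the construction for the brevity of its analysis, and its running time is a polynomial of high degree. It does not give the sharper bound $\poly(1/\eps)+O(N\log N)$ that Guruswami and Xia note in a remark after their theorem. It would be useful to know whether coarser tables can give that bound with an equally short proof.

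It is also natural to try the logarithmic potential on larger kernels and alphabets. The limit at $z=0$ in Lemma~\ref{lem:potential} has an evident analogue in terms of the partial distances of the kernel. The question is whether there is an equally simple substitute for the term $C\sqrt Z$.

\appendix
\section{Proof of the bounds on the Bhattacharyya parameter}\label{app:Z}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
By Fact~\ref{fact:pair}, \eqref{eq:ZP} and independence,
\[
 Z(V^+)=\E\sqrt{\frac{P(1)P'(1)}{P(0)P'(0)}}=z^2.
\]

For $V^-$, let $D,\zeta$ and $D',\zeta'$ be the variables of Section~\ref{sec:prelim} for the two copies of $V$. Given $(Y,Y')$, the bits $X,X'$ are independent, so $U=X\oplus X'$ has posterior bias $DD'$. Hence $Z(V^-)=\E R(\zeta,\zeta')$, where
\[
 R(a,b)=\sqrt{1-(1-a^2)(1-b^2)}\qquad(a,b\in[0,1]),
\]
and $\zeta,\zeta'$ are independent with mean $z$. The identity
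\[
 (a+b-ab)^2-R(a,b)^2=2ab(1-a)(1-b)
\]
shows that $R(a,b)\le a+b-ab$. Taking expectations gives $Z(V^-)\le2z-z^2$.

Finally, $R(a,b)$ is the Euclidean norm of the vector $(b,\,a\sqrt{1-b^2})$, so it is convex in $a$ for fixed $b$. By symmetry it is also convex in $b$ for fixed $a$. Jensen's inequality, applied to each variable in turn, gives $Z(V^-)\ge R(z,z)$, that is, $1-Z(V^-)^2\le(1-z^2)^2$.
\end{proof}

\end{document}
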